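# The Kubo–Středa formula in a mobility gap, uniformly in the switching rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Nittis and Lein derive the Kubo–Středa formula by sending the strength Φ of a uniform electric field to zero first, and the switching rate ε afterwards. We remove this order of limits for disordered lattice Hamiltonians, in any dimension, with Fermi energy in a mobility gap. The full nonlinear current density equals $\sigma E+o(\Phi)$ as $\Phi,\varepsilon\to0$, uniformly for $\varepsilon\ge\exp(-\Phi^{-p})$. This holds without time averaging and up to stretched-exponentially long times. An example shows that the hypotheses of De Nittis and Lein alone do not suffice.

## 1. Setting and results

### 1.1 The model

We use the tight-binding setting of [DL, §2.6, §7.2.2]. Let $\mathcal A$ be the von Neumann algebra of bounded random operators on $\ell^2(\mathbb Z^d;\mathbb C^\nu)$ that are covariant under (magnetic) translations. Let $\iota_x$ embed $\mathbb C^\nu$ at the site $x$, and put $K_{xy}=\iota_x^*K\iota_y$. Lattice distances are taken in the sup norm.

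The trace per unit volume is $\mathcal T(K)=\mathbb E\operatorname{tr}K_{00}$. Its $L^2$ norm satisfies $\|K\|_2^2=\mathbb E\|K\iota_0\|_{\rm HS}^2$. With $X$ the position operator, put
$$\gamma_A(K)=e^{iA\cdot X}Ke^{-iA\cdot X},\qquad \partial_kK=i[X_k,K].$$

Let $H=H^*\in\mathcal A$ and $P_\lambda=1_{(-\infty,\lambda]}(H)$. Fix an open interval $I$ and a Fermi energy $\mu\in I$, and put $P=P_\mu$. We assume:

- **(H1)** For some $r\ge1$, $H_{xy}=0$ if $|x-y|>r$, and the restrictions $H_\Lambda,H_{\Lambda'}$ are independent if $\operatorname{dist}(\Lambda,\Lambda')>r$.
- **(H2)** $\sup_{\lambda\in I}\|\partial^nP_\lambda\|_2<\infty$ for every multi-index $n$.
- **(H3)** $\lambda\mapsto\mathcal T(P_\lambda)$ is Hölder continuous on $I$, with exponent $q\in(0,1]$.

Nothing is assumed about the spectrum outside $I$.

Hypotheses (H2) and (H3) follow from the usual fractional moment bound, with $0<s<1$:
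$$\sup_{\lambda\in I,\ \zeta\ne0}\mathbb E\|(H-\lambda-i\zeta)^{-1}_{x0}\|^s\le Ce^{-c|x|}.$$
Indeed, this bound gives exponential decay of $\mathbb E\|(P_\lambda)_{x0}\|$ [AG], hence (H2). It gives (H3) because $\operatorname{tr}1_{[\lambda-\zeta,\lambda+\zeta]}(H)_{00}\le C(\zeta\|(H-\lambda-i\zeta)^{-1}_{00}\|)^s$. Thus the Anderson and disordered Hofstadter models are covered in their fractional moment regimes. For an i.i.d. potential with bounded density, Wegner's estimate gives $q=1$.

A continuous field $E(t)=\dot A(t)\in\mathbb R^d$ acts through $H(t)=\gamma_{A(t)}(H)$, with propagator $U(t,s)\in\mathcal A$. Define
$$\alpha_{t,s}(K)=\gamma_{-A(t)}\big(U(t,s)\gamma_{A(s)}(K)U(s,t)\big),\qquad \rho(t)=\lim_{s\to-\infty}\alpha_{t,s}(P),$$
$$j_k(t)=-\mathcal T\big((\partial_kH)\rho(t)\big),\qquad \sigma_{kl}=i\,\mathcal T\big(P[\partial_kP,\partial_lP]\big).$$
Then $\gamma_{A(t)}(\rho(t))$ is the state $\rho_{\rm full}(t)$ of [DL], $j$ is the net current, and $\sigma$ is the Kubo–Středa tensor. The constant-field protocol of [DL] is
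$$E(t)=\boldsymbol\Phi\,\min(e^{\varepsilon t},1),\qquad \Phi=|\boldsymbol\Phi|. \tag{1}$$

### 1.2 Previous results

**Iterated limit.** The main theorems of [DL], which abstract those of [BGKS], give $\lim_{\varepsilon\to0}\partial_{\boldsymbol\Phi}j(t)|_{\boldsymbol\Phi=0}=\sigma$. They do not control the remainder uniformly in ε. Henheik and Teufel [HT, §2.1] call such uniformity in a mobility gap "a completely open problem".

**Spectral gap.** With a gap, linear response is justified in the regime $\varepsilon\lesssim\Phi$ [ES, BDF, Te], and power-law corrections to the Hall current vanish [KS, MM].

**Complete localization.** Absence of transport at high disorder, for $\varepsilon=\Phi$, is proved in [NK].

**Mobility gap.** The strongest result I know is due to De Roeck, Elgart and Fraas [DEF, Theorem 1.1]. They take $d=2$, a *bounded step potential* of height β, and the rate $\varepsilon=\exp(-\beta^{-p})$. They show that the conductance, *averaged over a time* $1/\varepsilon$, equals the Hall conductance up to $\exp(-\beta^{-p/2})$. In the remarks after that theorem they leave open the case of a uniform field and the trace per unit volume, which is the setting of [DL].

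### 1.3 New results

Fix $\kappa\in(0,q)$, and put $p_0=(q-\kappa)/(80d)$ and $p=p_0/4$.

**Theorem 1.** Assume (H1)–(H3) and let $E$ be given by (1). There is a constant $C$ such that, for all $0<\Phi\le1$ and $\exp(-\Phi^{-p})\le\varepsilon\le1$,
$$|j(t)-\sigma E(t)|\le C\Phi\,(\Phi^\kappa+\varepsilon^{\kappa/4})\qquad\text{for all }t\le\exp\big(\max(\Phi,\varepsilon)^{-p}\big), \tag{2}$$
$$\Big|\varepsilon\int_0^{1/\varepsilon}j(t)\,dt-\sigma\boldsymbol\Phi\Big|\le C\varepsilon\,\Phi^{-2}. \tag{3}$$

So the Kubo–Středa formula holds along every path $(\Phi,\varepsilon)\to0$ in this region. This includes the iterated limit of [DL], now with a rate, and every path $\varepsilon=\Phi^N$. The statement covers the whole tensor, so the longitudinal current is $o(\Phi)$. At $\varepsilon=\exp(-\Phi^{-p})$, (3) gives for the conductivity the stretched-exponential accuracy that [DEF] obtain for the conductance.

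Theorem 1 follows from a result for arbitrary slow protocols.

**Theorem 2.** Assume (H1)–(H3). There is a constant $C$ with the following property. Let $0<\Phi\le\eta\le1$, $\varepsilon>0$ and $T=\exp(\eta^{-p_0})$. Let $E$ be Lipschitz, vanish on $(-\infty,-T]$, and satisfy
$$\int|\dot E|\,dt\le\Phi,\qquad \operatorname{Var}\dot E\le\varepsilon\Phi,$$
where Var is the total variation. Then, for $t\le T$ and $-T\le t_1\le t_2\le T$,
$$|j(t)-\sigma E(t)|\le C\Phi\,(\eta^\kappa+\varepsilon\eta^{-3}), \tag{4}$$
$$\Big|\int_{t_1}^{t_2}(j-\sigma E)\,dt\Big|\le C\big(\eta^\kappa+(t_2-t_1)\,\varepsilon\Phi\eta^{-3}\big). \tag{5}$$

Some hypothesis beyond those of [DL] is necessary.

**Proposition 3.** There is a system satisfying the tight-binding hypotheses of [DL, §2.6] (finite trace, $H$ and all its derivatives bounded, $\|\nabla P\|_2<\infty$) for which $\sigma=0$, but $|j(0)|/\Phi\to\infty$ along a sequence $\varepsilon=\Phi\to0$ in (1).

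We do not treat continuum operators, and we do not claim that the exponents are optimal.

**Method.** States near $\mu$ live on sparse clusters, and each cluster has small local gaps. This picture comes from [DEF]. We use it differently, defining almost conserved Fermi projections by an explicit filter of the true propagator. The filter is related in spirit to the adiabatic projections of Nenciu and Sjöstrand and to Hastings' Gaussian filters. These projections trap the states near $\mu$ in the clusters. An exact identity then shows that the trapped states carry only a small polarization current.

## 2. An exact formula for the current

Call $K\in\mathcal A$ *smooth* if all $\|\partial^nK\|_2$ are finite. Let $K^{(z)}$ be the part of the kernel of $K$ with $x-y=z$. Then $\|K^{(z)}\|_4^2\le\|K\|\,\|K^{(z)}\|_2$ decays faster than any power of $z$, so all $\partial^nK$ lie in $L^4$. By the Leibniz rule and Hölder's inequality, products of smooth elements are smooth, with polynomial bounds on their norms.

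For smooth $K$ and $n\neq0$ we have
$$\mathcal T(\partial_kK)=0,\quad \|\partial_kK\|_2^2\le\|K\|_2\|\partial_k^2K\|_2,\quad \|\partial^nU(t,s)\|\le C_n(|t-s|+|t-s|^{|n|}). \tag{6}$$
The last bound follows from Duhamel's formula and is uniform in the field.

The maps $\alpha_{t,s}$ are trace-preserving $*$-automorphisms. If $K,\nabla K\in L^2$, then in $L^2$
$$\partial_t\alpha_{t,s}K=\mathcal L_t\alpha_{t,s}K,\qquad \partial_s\alpha_{t,s}K=-\alpha_{t,s}\mathcal L_sK,\qquad \mathcal L_t=-i[H,\cdot\,]-E(t)\cdot\nabla .$$
Hence, for two fields $E$ and $E'$,
$$\alpha^E_{t,s}K-\alpha^{E'}_{t,s}K=-\int_s^t\alpha^E_{t,u}\big((E-E')(u)\cdot\nabla\alpha^{E'}_{u,s}K\big)\,du. \tag{7}$$
Taking $E'=0$ shows that the limit defining $\rho(t)$ exists in $L^2$ when $E$ is integrable at $-\infty$.

The next lemma combines the algebra behind the polarization formula of [ST] with the Chern–Simons argument of [KS, MM].

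**Lemma 4.** For any $s$, the projection $\rho(t)=\alpha_{t,s}(P)$ satisfies
$$-\mathcal T\big((\partial_kH)\rho\big)=(\sigma E)_k+i\,\mathcal T\big([\rho,\partial_k\rho]\,\dot\rho\big).$$

*Proof.* A derivative $\rho'$ of a projection is off-diagonal, that is, $\rho'=[\rho,[\rho,\rho']]$. Therefore
$$-\mathcal T((\partial_kH)\rho)=\mathcal T(H\partial_k\rho)=\mathcal T([H,\rho][\rho,\partial_k\rho]).$$
Insert $[H,\rho]=i(\dot\rho+E\cdot\nabla\rho)$. It remains to show that $i\mathcal T(\rho[\partial_k\rho,\partial_l\rho])=\sigma_{kl}$.

This expression is invariant under $\gamma_A$, so we may take $\rho=VPV^*$ with $V$ a unitary whose derivatives are bounded. Put $a_k=V^*\partial_kV$. Then $V^*(\partial_k\rho)V=\partial_kP+[a_k,P]$. For $K$ off-diagonal with respect to $P$ we have $\mathcal T(P[[a,P],K])=-\mathcal T(aK)$. Consequently,
$$\begin{aligned}\mathcal T(\rho[\partial_k\rho,\partial_l\rho])-\mathcal T(P[\partial_kP,\partial_lP])&=-\mathcal T\big(a_k(\partial_lP+[a_l,P])\big)+\mathcal T(a_l\partial_kP)\\&=\mathcal T\big(P(\partial_la_k-\partial_ka_l-[a_k,a_l])\big)=0.\qquad\square\end{aligned}$$

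In particular, the current vanishes in the state $P$.

## 3. Resonant clusters

Sections 3–6 prove Theorem 2. If $\eta$ is bounded below, then $T$ is bounded and the theorem follows from (7). So let $\eta$ be small, and set
$$L=\lceil\eta^{-2p_0}\rceil,\qquad b=\eta^{-1}L^{-5},\qquad \delta=\eta L^{10d+7},\qquad g=\delta L^{-5d}.$$
Then
$$T\le e^{\sqrt L},\qquad \delta b=L^{10d+2},\qquad L^{40d}\eta^q\le C\eta^\kappa,\qquad \delta L^4\le1,\qquad L^4\le b. \tag{8}$$
Constants $C,c>0$ never depend on $\eta,\Phi,\varepsilon,E$ or the time.

A number is *negligible* if it is $O(e^{-cL})$. We write $K\approx K'$ if $\|K-K'\|_2$ is negligible, and use the same symbol for numbers. An operator is *moderate* if $\|K\|$ and each $\|\partial^nK\|_2$ are bounded by powers of $T$.

The relation $\approx$ is preserved by multiplication with moderate operators and by integration over times $O(T)$. Products of moderate operators are moderate, and so are their evolutions over times $O(T)$. By (6), if $K$ is moderate and $K\approx0$, then $\nabla K\approx0$.

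If $f$ is left-continuous, of bounded variation and compactly supported in $I$, then $f(H)=-\int P_\lambda\,df(\lambda)$. So (H2) gives
$$\|\partial^nf(H)\|_2\le C_n\operatorname{Var}f. \tag{9}$$

Call a site $x$ *regular* if there are columns $\psi=\sum_y\iota_y\psi_y$ and $R=\sum_y\iota_yR_y$ of $\nu\times\nu$ matrices such that
$$\iota_x=(H-\mu)\psi+R,\quad \psi_y=0\text{ for }|y-x|>L,\quad \sum_y\|\psi_y\|\le\frac1{40\delta},\quad \sum_y\|R_y\|\le\frac18. \tag{10}$$
This is a closed condition on the restriction of $H$ to the ball of radius $L+r$ about $x$.

A site is *safe* if all sites within distance $2L^2$ of it are regular. The *clusters* are the components, under steps of length at most $r$, of the set of sites within distance $3L^2$ of an irregular site. A cluster is *small* if its diameter is at most $L^4$, and *large* otherwise. Since $L^2\ge r$, we have:

**(G)** An unsafe site and all sites within distance $r$ of it lie in one cluster.

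**Lemma 5.** The probability that $0$ lies in a large cluster is at most $e^{-L}$.

*Proof.* Let $\delta_1=\delta L^{d+1}$ and $Q_1=P_{\mu+\delta_1}-P_{\mu-\delta_1}$. Let $h(\lambda)$ equal $0$ on $(\mu-\delta_1,\mu+\delta_1]$ and $(\lambda-\mu)^{-1}$ elsewhere.

A fixed smooth cutoff splits $h$ into a function supported in $I$ with variation $O(1/\delta_1)$ and a smooth function independent of $\eta$. Apply (9) to the first, and the Fourier transform and (6) to the second. This gives $\|\partial^nh(H)\|_2\le C_n/\delta_1$.

Take $\psi=1_{|X|\le L}\,h(H)\iota_0$. Then $\sum\|\psi_y\|\le(2L+1)^d/\delta_1\le1/(40\delta)$, and
$$R=Q_1\iota_0+(H-\mu)1_{|X|>L}\,h(H)\iota_0 .$$
By (H2), (H3), Cauchy–Schwarz and (8), for $N$ large enough,
$$\mathbb E\sum_y\|R_y\|\le CL^d\delta_1^{q/2}+C_N\delta_1^{-1}L^{-N}=o(L^{-2d}).$$
Tile $\mathbb Z^d$ by cubes of side $7L^2$, and call a cube bad if it contains an irregular site. By Markov's inequality, a cube is bad with probability $\pi_L=o(1)$.

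If $0$ lies in a large cluster, there is a self-avoiding path of $L$ bad cubes, consecutive ones touching, that starts at or next to the cube of $0$. There are at most $3^{dL}$ such paths. Each contains at least $L/2^d$ pairwise non-touching cubes, and these are independently bad by (H1). The probability is therefore at most $3^{dL}\pi_L^{L/2^d}\le e^{-L}$. $\square$

We define three *local Fermi levels* $m_-,m_0,m_+:\mathbb Z^d\to\mathbb R$, with values respectively in
$$[\mu-4\delta,\mu-3\delta],\qquad[\mu,\mu+\delta],\qquad[\mu+3\delta,\mu+4\delta].$$
On a small cluster $\Lambda$, the value is the least point of the interval at distance at least $g$ from $\operatorname{spec}H_\Lambda$. Such a point exists because $2g\nu|\Lambda|<\delta$. At all other sites, the value is the left endpoint.

Let $\chi$ be the indicator function of the safe sites. For $x$ in a small cluster, let $B(x)$ be $x$ minus the barycentre of that cluster, and put $B(x)=0$ elsewhere. The functions $m_\pm,m_0,\chi,B_k$ are stationary, so they define multiplication operators in $\mathcal A$. Moreover $\|B_k\|\le L^4$.

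## 4. Almost conserved Fermi projections

Let $\tilde E$ be the convolution of $E$ with the centred Gaussian density of variance $b^2$. The assumptions on $E$ give
$$\int|\tilde E'|\le\Phi,\qquad|\tilde E'|\le\varepsilon\Phi,\qquad|E-\tilde E|\le b\varepsilon\Phi,\qquad\int|E-\tilde E|\le b^2\varepsilon\Phi. \tag{11}$$
The last bound uses $\int|E(t+u)+E(t-u)-2E(t)|\,dt\le u^2\operatorname{Var}\dot E$. Also, $\tilde E$ is negligible on $(-\infty,-3T/2]$.

**Until Step 4 of Section 6, all dynamics refer to $\tilde E$.** We put
$$t_0=-2T,\qquad A(t)=\int_{t_0}^t\tilde E,\qquad\alpha_t=\alpha_{t,t_0},\qquad\rho(t)=\alpha_t(P),$$
and consider $t\in[t_0,T]$.

The function $\tilde E$ is entire, and $|\tilde E|\le2\Phi$ on the strip $|\operatorname{Im}s|\le b$. On this strip $|\operatorname{Im}A|\le2\Phi b\le2L^{-5}$. Hence
$$|e^{iA(s)\cdot z}|\le2\qquad\text{for }|\operatorname{Im}s|\le b,\ z\in\mathbb Z^d,\ |z|\le2L^4. \tag{12}$$

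For a scalar function $w$ holomorphic on $|\operatorname{Im}\tau|<\beta$, let $\|w\|_{(\beta)}=\sup_{|v|<\beta}\int|w(\tau+iv)|\,d\tau$.

Call a pair $(x,\lambda)$ with $|\lambda-\mu|\le4\delta$ *silent* if either $x$ is safe, or $x$ lies in a small cluster $\Lambda$ with $\operatorname{dist}(\lambda,\operatorname{spec}H_\Lambda)\ge g$.

**Lemma 6.** If $(x,\lambda)$ is silent, then
$$M_x[w]:=\int w(\tau)e^{i\lambda\tau}U(t,t-\tau)\iota_x\,d\tau\quad\text{satisfies}\quad\|M_x[w]\|\le Ce^{-cL}\|w\|_{(b)}.$$

*Proof.* Fix $t$ and $\lambda$. For any site $y$, let $N_y(\beta)=\sup\{\|M_y[w]\|:\|w\|_{(\beta)}\le1\}$. This is at most $1$ and is nonincreasing in $\beta$.

Suppose that $\iota_x=(H-\lambda_0)\psi+R$, with $\psi$ and $R$ supported within distance $2L^4$ of $x$. Multiply this identity on the left by $U(t,t-\tau)e^{iA(t-\tau)\cdot(X-x)}$. Use $U(t,t-\tau)H(t-\tau)=i\partial_\tau U(t,t-\tau)$ and integrate by parts. With $w_y(\tau)=w(\tau)e^{iA(t-\tau)\cdot(y-x)}$, we get
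$$M_x[w]=\sum_yM_y\big[(\lambda-\lambda_0)w_y-iw_y'\big]\psi_y+\sum_yM_y[w_y]R_y .$$
Put $\beta_0=b/(4L)$, so that $1/\beta_0\le\delta$. By (12) and Cauchy's estimate, for $\beta_0<\beta\le b$,
$$N_x(\beta)\le2\sum_y\Big(\big(|\lambda-\lambda_0|+\beta_0^{-1}\big)\|\psi_y\|+\|R_y\|\Big)N_y(\beta-\beta_0). \tag{13}$$

For regular $x$, take $\lambda_0=\mu$ and use (10). Then (13) gives
$$N_x(\beta)\le\tfrac12\max_{|y-x|\le L+r}N_y(\beta-\beta_0).$$
If $x$ is safe, this can be iterated $L$ times. Thus $N_x(b/2)\le2^{-L}$.

In the other case, for each $x\in\Lambda$ take $\lambda_0=\lambda$ and $\psi=(H_\Lambda-\lambda)^{-1}\iota_x$, extended by zero. Then $\sum\|\psi_y\|\le|\Lambda|/g$ and $\sum\|R_y\|\le C|\Lambda|/g$. The column $R$ is supported on sites outside $\Lambda$ within distance $r$ of $\Lambda$, and these are safe by (G).

Since $2|\Lambda|/(g\beta_0)\le1/2$, the quantity $N(\beta)=\max_{x\in\Lambda}N_x(\beta)$ obeys
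$$N(\beta)\le\tfrac12N(\beta-\beta_0)+C|\Lambda|g^{-1}2^{-L}\qquad\text{if }\beta-\beta_0\ge b/2 .$$
Iterating $L$ times from $\beta=b$ shows that $N(b)$ is negligible. $\square$

Let
$$G(\tau)=e^{-\tau^2/2b^2},\qquad\varphi(\xi)=\frac b{\sqrt{2\pi}}e^{-b^2\xi^2/2},\qquad F(\xi)=\int_\xi^\infty\varphi .$$
For $m\in\{m_-,m_0,m_+\}$, with $V_t(\tau)=\gamma_{-A(t)}(U(t,t-\tau))$, define
$$\Pi_m(t)=\frac12-\frac i{2\pi}\int G(\tau)\,\frac{V_t(\tau)e^{i\tau m}-1}{\tau}\,d\tau,\qquad \Pi_m^0=\int P_\lambda\,\varphi(\lambda-m)\,d\lambda. \tag{14}$$
Note that $\Pi^0_m\iota_x=F(H-m(x))\iota_x$.

**Lemma 7.**

(a) $\Pi_m(t)$ is moderate, $\|\nabla\Pi_m(t)\|\le Cb$, and $\|\dot\Pi_m(t)\|\le Cb^2\varepsilon\Phi$.

(b) $\dot\Pi_m(t)\approx\mathcal L_t\Pi_m(t)$.

(c) $\Pi_m(t)\approx\alpha_t(\Pi_m^0)$.

*Proof.* (a) The first two claims follow from (6) and $\|V_t(\tau)e^{i\tau m}-1\|\le C|\tau|$.

The unitary $V_t(\tau)$ is the propagator from $-\tau$ to $0$ of $u\mapsto\gamma_{A(t+u)-A(t)}(H)$. The $t$-derivative of this generator has norm at most $C|\tilde E(t+u)-\tilde E(t)|\le C|u|\varepsilon\Phi$. Hence $\|\partial_tV_t(\tau)\|\le C\tau^2\varepsilon\Phi$, which gives the third claim.

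(b) Let $\Delta=\gamma_{A(t)}(\dot\Pi_m-\mathcal L_t\Pi_m)$. Equivalently, $\Delta=(\partial_t+i[H(t),\cdot\,])\,\gamma_{A(t)}(\Pi_m(t))$. Differentiating (14) gives
$$\Delta=\frac1{2\pi}\int G(\tau)\,U(t,t-\tau)\,\frac{H(t-\tau)e^{i\tau m}-e^{i\tau m}H(t)}{\tau}\,d\tau .$$
In particular $\|\Delta\|\le Cb$. The $(y,0)$ entry of the fraction vanishes for $|y|>r$. Otherwise it equals $H_{y0}$ times
$$i\,e^{iA(t-\tau)\cdot y}\int_{m(y)}^{m(0)}e^{i\lambda\tau}d\lambda\;+\;e^{i\tau m(y)}\,\frac{e^{iA(t-\tau)\cdot y}-e^{iA(t)\cdot y}}{\tau}. \tag{15}$$
The two factors involving $A$ are holomorphic and uniformly bounded on $|\operatorname{Im}\tau|<b$. Also $\|G\|_{(b)}\le Cb$.

Suppose that $0$ is not in a large cluster. If $y$ is safe, Lemma 6 applies to both terms of (15). If $y$ is unsafe, then by (G) it lies in the same small cluster as $0$. The first term then vanishes, and Lemma 6 applies to the second because $(y,m(y))$ is silent.

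So $\|\Delta\iota_0\|$ is negligible outside the event of Lemma 5, and at most $Cb$ on it. Hence $\Delta\approx0$.

(c) Since $\tilde E$ is negligible on $(-\infty,-3T/2]$, the norm of $\tau^{-1}(V_{t_0}(\tau)-e^{-i\tau H})$ is negligible for $|\tau|\le T/2$. The remaining $\tau$ contribute negligibly to (14) because of $G$. The identity
$$\frac12-\frac1{2\pi}\int G(\tau)\frac{\sin\tau\xi}{\tau}\,d\tau=F(\xi)$$
therefore gives $\Pi_m(t_0)\approx\Pi_m^0$. Now integrate $\partial_s\big(\alpha_{t,s}\Pi_m(s)\big)\approx0$, which is (b), from $t_0$ to $t$. $\square$

## 5. States near the Fermi energy stay in their clusters

Let $Q=P_{\mu+2\delta}-P_{\mu-2\delta}$ and $Q(t)=\alpha_t(Q)$.

**Lemma 8.** $Q(t)\chi\approx0$.

*Proof.* The values of $m_\pm$ lie on opposite sides of $(\mu-2\delta,\mu+2\delta]$, at distance at least $\delta$. Since $\delta b\ge L$, it follows that $Q(\Pi^0_{m_+}-\Pi^0_{m_-})\approx Q$. Applying $\alpha_t$ and Lemma 7(c), we get
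$$Q(t)\approx Q(t)\big(\Pi_{m_+}(t)-\Pi_{m_-}(t)\big).$$
By (14),
$$\big(\Pi_{m_+}(t)-\Pi_{m_-}(t)\big)\iota_0=\frac1{2\pi}\int_{m_-(0)}^{m_+(0)}d\lambda\int G(\tau)e^{i\lambda\tau}V_t(\tau)\iota_0\,d\tau .$$
By Lemma 6, this is negligible when $0$ is safe. Hence $(\Pi_{m_+}(t)-\Pi_{m_-}(t))\chi\approx0$. $\square$

Define $D_k=\partial_k-i[B_k,\cdot\,]=i[X_k-B_k,\cdot\,]$. The function $X_k-B_k$ is constant on each small cluster.

**Lemma 9.** Let $D$ be either some $D_k$, or $i[f,\cdot\,]$ for a real stationary function $f$ with $|f|\le1$ that is constant on each small cluster. The following hold uniformly in these choices.

(a) $(DH)Q(t)\approx0$.

(b) $De\approx0$ for every $e=P_{\lambda_2}-P_{\lambda_1}$ with $\mu-2\delta\le\lambda_1\le\lambda_2\le\mu+2\delta$, uniformly in $\lambda_1,\lambda_2$.

(c) If $K=QKQ$ is moderate and $DK\approx0$, then $D\alpha_t(K)\approx0$.

*Proof.* (a) If $0$ is unsafe and its cluster is small, then $(DH)\iota_0=0$ by (G). Since $\|DH\|\le CL^4$, Lemma 5 gives $(DH)(1-\chi)\approx0$. Combine this with $\chi Q(t)\approx0$.

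(b) Let $\vartheta\in(0,1)$ be a negligible upper bound for $\|(DH)Q\|_2$, and put $\zeta=\vartheta^{1/3}$. Choose $h\in C_c^\infty((\lambda_1,\lambda_2))$ with
$$0\le h\le1,\qquad h=1\text{ on }[\lambda_1+\zeta,\lambda_2-\zeta],\qquad\operatorname{Var}h\le2,\qquad|h^{(n)}|\le C_n\zeta^{-n}.$$
If $\lambda_2-\lambda_1\le2\zeta$, take $h=0$ instead.

By (H3), $\|e-h(H)^2\|_2\le C\zeta^{q/2}$. By (9), the second derivatives of this difference are $O(1)$ in $L^2$. So (6) gives
$$\|D(e-h(H)^2)\|_2\le CL^4\zeta^{q/4},$$
which is negligible.

Since $h(H)=Qh(H)$, Duhamel's formula gives
$$(De^{-iuH})\,h(H)=-i\int_0^ue^{-i(u-v)H}\,(DH)Q\,h(H)e^{-ivH}\,dv .$$
This has $L^2$ norm at most $|u|\vartheta$. Write $h(H)=\int\hat h(u)e^{-iuH}du$. Then
$$\|D(h(H)^2)\|_2\le2\|(Dh(H))\,h(H)\|_2\le2\vartheta\int|u\hat h(u)|\,du\le C\vartheta\zeta^{-2}=C\zeta .$$

(c) Write $U_t=U(t,t_0)$. Since $D$ commutes with $\gamma_A$, and $U_sQ=\gamma_{A(s)}(Q(s))U_s$, part (a) gives
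$$(DU_t)Q=-i\int_{t_0}^tU(t,s)\,\gamma_{A(s)}\big((DH)Q(s)\big)\,U_s\,ds\approx0 .$$
Therefore
$$D(U_tKU_t^*)=(DU_t)Q\,KU_t^*+U_t(DK)U_t^*+U_tK\,((DU_t)Q)^*\approx0 .$$
Apply $\gamma_{-A(t)}$. $\square$

## 6. Proof of Theorem 2

**Step 1: decomposition of the state.** Write $\Pi=\Pi_{m_0}$ and $\varphi_\lambda=\varphi(\lambda-m_0)$. Define
$$Z_0=\int_{\mu-2\delta}^{\mu+2\delta}(P-P_\lambda)\,\varphi_\lambda\,Q\,d\lambda,\qquad Z(t)=\alpha_t(Z_0).$$
Then $Z_0=QZ_0Q$ is moderate and $\|Z_0\|\le2\delta b$. By (H3) and (8),
$$L^8\|Z(t)\|_1=L^8\|Z_0\|_1\le CL^8\,b\,\delta^{1+q}\le CL^{20d+17}\eta^q\le C\eta^\kappa. \tag{16}$$

Lemma 9 applies to $f=\varphi_\lambda/b$. It gives $[\varphi_\lambda,H]Q\approx0$ and $[\varphi_\lambda,Q]\approx0$. The first relation yields $[H,Z_0]\approx0$.

Next, consider $P-\Pi^0_{m_0}=\int(P-P_\lambda)\varphi_\lambda\,d\lambda$. The range $|\lambda-\mu|>2\delta$ contributes a negligible Gaussian tail. In the remaining range,
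$$(P-P_\lambda)\varphi_\lambda=(P-P_\lambda)Q\varphi_\lambda\approx(P-P_\lambda)\varphi_\lambda Q .$$
Hence $P\approx\Pi^0_{m_0}+Z_0$.

By Lemma 7(c), $W=\rho-\Pi-Z\approx0$. Since $W$ is moderate, $\nabla W\approx0$. By Lemma 7(b), $\dot W\approx\mathcal L_tW\approx0$. Thus
$$\dot\rho\approx\dot\Pi+\dot Z,\qquad\nabla\rho\approx\nabla\Pi+\nabla Z. \tag{17}$$

Since $D_k\varphi_\lambda=0$, Lemma 9(b) gives $D_kZ_0\approx0$. Lemma 9(c) then gives
$$\partial_kZ(t)\approx i[B_k,Z(t)]. \tag{18}$$
From (17), (18), Lemma 7(a) and (8) we obtain, on all of $[t_0,T]$,
$$\|\nabla\rho(t)\|_2\le Cb+CL^4\delta b\le Cb. \tag{19}$$

**Step 2: the current.** Let $\tilde\jmath$ be the current in the state $\rho(t)$, and put $\Gamma=[\rho,D_k\rho]$. By (19), $\|\Gamma\|_2\le Cb$. Insert $\partial_k=D_k+i[B_k,\cdot\,]$ in Lemma 4. Since $\dot\rho=[\rho,[\rho,\dot\rho]]$, this gives
$$\tilde\jmath_k-(\sigma\tilde E)_k=\mathcal T(B_k\dot\rho)+i\,\mathcal T(\Gamma\dot\rho).$$

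Apply Lemma 9(b) and (c) to $Q$ and to $QP$. We get
$$Q(t)D_k\rho=D_k(Q(t)\rho)-(D_kQ(t))\rho\approx0 .$$
Because $Q(t)$ commutes with $\rho(t)$ and $\Gamma^*=-\Gamma$, it follows that $Q(t)\Gamma\approx0\approx\Gamma Q(t)$.

Now $Z=Q(t)Z=ZQ(t)$, so $\dot Z=\dot Q(t)Z+Q(t)\dot Z$. Hence
$$|\mathcal T(\Gamma\dot Z)|\le\|Z\|\,\|Q(t)\Gamma\|_2\,\|\dot Q(t)\|_2+\|\Gamma Q(t)\|_2\,\|\dot Z\|_2\approx0 .$$
By Lemma 7(a), $|\mathcal T((B_k+i\Gamma)\dot\Pi)|\le Cb^3\varepsilon\Phi$. Together with (17), this yields
$$\tilde\jmath_k-(\sigma\tilde E)_k=\frac d{dt}\mathcal T\big(B_kZ(t)\big)+O(b^3\varepsilon\Phi)+O(e^{-cL}). \tag{20}$$

**Step 3: the polarization term.** By (16), $|\mathcal T(B_kZ(t))|\le C\eta^\kappa$.

To bound its derivative, note that $\partial_s\big(\alpha_{t,s}\mathcal L_sZ(s)\big)=-\alpha_{t,s}\big(\tilde E'(s)\cdot\nabla Z(s)\big)$. Therefore
$$\dot Z(t)=\alpha_t(\mathcal L_{t_0}Z_0)-\int_{t_0}^t\alpha_{t,s}\big(\tilde E'(s)\cdot\nabla Z(s)\big)\,ds .$$
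The first term is $\approx0$, because $[H,Z_0]\approx0$ and $\tilde E(t_0)$ is negligible. By (11), (16) and (18),
$$|\mathcal T(B_k\dot Z)|\le L^4\|\dot Z\|_1\le C\Phi L^8\|Z_0\|_1+Ce^{-cL}\le C\Phi\eta^\kappa+Ce^{-cL}.$$

**Step 4: removing the smoothing.** The true state is $\alpha^E_{t,t_0}(P)$. By (7) with $E'=\tilde E$, together with (11) and (19),
$$|j-\tilde\jmath|+|\sigma(E-\tilde E)|\le Cb^3\varepsilon\Phi .$$
Since $b\le1/\eta$, integrating (20) proves (5). Step 3 proves (4) up to an additional term $Ce^{-cL}$. That term is $O(\Phi\eta^\kappa)$ if $\Phi\ge\Phi_*:=T^{-4}$.

**Step 5: very weak fields.** Use (7) twice with $E'=0$. By (6), the unperturbed evolution of $\nabla P$ over a time $O(T)$ has gradient $O(T)$ in $L^2$. Hence
$$j(t)=\ell_t(E)+O(\Phi^2T^3),$$
where $\ell_t$ is linear in $E$.

If $\Phi<\Phi_*$, let $j_*$ be the current for the field $(\Phi_*/\Phi)E$. Since $\Phi_*\le\eta$, Step 4 gives (4) for this field. Moreover,
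$$|j-(\Phi/\Phi_*)j_*|\le C\Phi\Phi_*T^3=C\Phi/T\le C\Phi\eta^\kappa .$$
So (4) holds for $E$ as well. $\square$

## 7. Proof of Theorem 1

For (2), take $\eta=\max(\Phi,\varepsilon^{1/4})$. For (3), take $\eta=\Phi$. In both cases $1/\varepsilon\le\max(\eta^{-4},\exp\eta^{-p})\le C\sqrt T$.

Replace $E$ by
$$E^T(t)=\boldsymbol\Phi\,\big(\min(e^{\varepsilon t},1)-e^{-\varepsilon T}\big)_+ .$$
This field satisfies the hypotheses of Theorem 2, with $2\varepsilon$ in place of $\varepsilon$. We have $|E-E^T|\le\Phi\min(e^{\varepsilon t},e^{-\varepsilon T})$. By (6), the state evolved with $E^T$ has gradient $O(T)$ for $t\le T$. So by (7), the replacement changes $j-\sigma E$ by at most
$$C\Phi T^2e^{-c\sqrt T}\le C\Phi/T .$$

With the first choice of $\eta$, we have $T\ge\exp(\max(\Phi,\varepsilon)^{-p})$ and $\varepsilon\eta^{-3}\le\varepsilon^{1/4}$. Thus (4) gives (2). With the second choice, $1/\varepsilon\le T$, and (5) on $[0,1/\varepsilon]$ gives (3). $\square$

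## 8. Proof of Proposition 3

Take $d=1$ and $\mu=0$, so that $\sigma=0$. For $0<a\le1$, consider the periodic Hamiltonian with Bloch matrix
$$H^a(\theta)=\begin{pmatrix}\cos\theta&a\\a&-\cos\theta\end{pmatrix}.$$
Here $\gamma_A$ is the shift $\theta\mapsto\theta+A$, and the trace is $\int\operatorname{tr}(\cdot)\,d\theta/2\pi$. The Fermi projection $P^a$ satisfies
$$\|\partial P^a\|_2^2\le C\int\frac{a^2\,d\theta}{(\cos^2\theta+a^2)^2}\le\frac Ca .$$
Let $j^a(\Phi)$ be the current at $t=0$ for (1) with $\varepsilon=\Phi$. Then $A(t)=e^{\varepsilon t}$ for $t\le0$, and $|j^a|\le1$. For fixed $a$ the system is gapped, so Theorem 1 gives $j^a(\Phi)=o(\Phi)$.

We claim that
$$j^a(a^{5/4})\to-\tfrac2\pi\sin1\qquad(a\to0). \tag{21}$$

Let $S=\operatorname{diag}(1,-1)$ and $P^0(\theta)=\frac12(1-\operatorname{sgn}(\cos\theta)S)$. Fix $\theta$ with $\cos\theta\ne0$. Choose $A_0\in(0,1)$ such that the cosine has no zero on $[\theta,\theta+A_0]$, and define $t_1$ by $A(t_1)=A_0$. On that interval $\|\partial P^a\|=O(a)$. So, by Duhamel's formula in the fibre at $\theta$, the state $\rho_{\rm full}(t_1)$ equals $P^0(\theta)+O(a)$.

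The interval $[t_1,0]$ has length $O(1/\varepsilon)$. On it, pass to the interaction picture with respect to $\cos(\theta+A(t))S$. The generator $Y(t)$ is off-diagonal, with entries $a\,e^{\pm2i\Theta(\varepsilon t)/\varepsilon}$, where $\Theta'(u)=\cos(\theta+e^u)$.

Since $\Theta'$ and $\Theta''$ never vanish together, van der Corput's lemma gives $\|\int_{t_1}^tY\|\le Ca\varepsilon^{-1/2}$. After one integration by parts, the interaction propagator differs from the identity by at most
$$Ca\varepsilon^{-1/2}(1+a/\varepsilon)=O(a^{1/8})\qquad\text{for }\varepsilon=a^{5/4}.$$
Hence the fibre state at time $0$ tends to $P^0(\theta)$. The current operator at that time is $\sin(\theta+1)S$. Dominated convergence gives (21).

Put $w_n=a_n^{9/8}$ and $\Phi_n=a_n^{5/4}$. Choose $a_n\downarrow0$ recursively, so fast that
$$\sum_na_n^{1/8}<\infty,\qquad\sum_{l<n}w_l\,|j^{a_l}(\Phi_n)|\le\Phi_n,\qquad\sum_{l>n}w_l\le\Phi_n .$$
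Take the direct sum of the systems $H^{a_n}$, giving the $n$-th trace the weight $w_n$. The total trace is finite, and normalizing it changes all currents by one fixed factor. The Hamiltonian and its derivatives are bounded, and $\|\partial P\|_2^2\le C\sum w_n/a_n<\infty$. At $\varepsilon=\Phi=\Phi_n$, (21) gives, for large $n$,
$$|j(0)|/\Phi_n\ge c\,a_n^{-1/8}-2\longrightarrow\infty.\qquad\square$$
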